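\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\init}{\mathit{init}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\PSPACE}{\textup{\textsc{Pspace}}}
\newcommand{\EXPTIME}{\textup{\textsc{Exptime}}}
\newcommand{\NEXPTIME}{\textup{\textsc{Nexptime}}}

\title{On the decidability frontier for parametrized\\ pushdown systems with shared objects}
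\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the model of [Hague'11], a leader and arbitrarily many anonymous
contributors, all of them pushdown processes, share a read/write register.
Reachability and liveness without fairness are \PSPACE-complete
[Esparza, Ganty, Majumdar'13; Fortin, Muscholl, Walukiewicz'16], and both
become undecidable with test-and-set.
We determine what happens for \emph{every} finite set of finite-state object types.
For each of reachability, liveness, and model-checking under fairness, we give an
effective condition on the types that is necessary and sufficient for decidability.
When decidable, the first two problems are \EXPTIME-complete
(\PSPACE-complete for a bounded number of objects) and the third is \NEXPTIME-complete.
The three frontiers are different.
For instance, fair liveness is decidable for registers and consensus objects,
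while fetch-and-add modulo $m$ has decidable liveness and undecidable fair liveness.
\end{abstract}

\section{Introduction}

Recursion and concurrency are hard to verify together: two pushdown processes
that synchronize already have an undecidable reachability problem~\cite{Ram00}.
Kahlon~\cite{Kah08} observed that the situation can improve when the number of
processes is left unspecified, and Hague~\cite{Hag11} found a decidable model that
even has a distinguished process.
A system in this model has one \emph{leader} and any number of identical
\emph{contributors}. All are pushdown processes, and they interact by reading and
writing a register with finitely many values.
Reachability is \PSPACE-complete~\cite{EGM16} and liveness is
decidable~\cite{DEGM15}. Fortin, Muscholl and Walukiewicz~\cite{FMW16} proved that
liveness is \PSPACE-complete too. They also proved \NEXPTIME-completeness for
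regular properties of maximal runs that tolerate the repetition of contributor actions.

These results leave two basic questions.
The first concerns the memory. Concurrent programs use many atomic operations
besides reads and writes. Test-and-set destroys decidability, because it selects a
single contributor whose stack can then be used alongside the leader's.
Is the same true of fetch-and-add, of consensus objects, or of some combination of
operations that are harmless separately?
The second question concerns fairness. In the liveness problem
of~\cite{DEGM15,FMW16} the scheduler may ignore a process forever, whereas many
liveness properties hold only if every process keeps running.

We answer both questions for all finite-state objects, deterministic or not.
As in Herlihy's hierarchy~\cite{Her91}, we fix a set of object \emph{types} and allow
programs to use registers and any number of objects of these types.
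Decidability turns out to depend on how a step of one process can be imitated by a
second one.

Our first result is that reachability is decidable exactly when all types are
\emph{clonable}. Roughly, this means that any response can be handed out twice
without changing the rest of the history, with the help of further processes that
invoke the same operation and are then abandoned.

The second result is that liveness is decidable exactly when the same holds for
infinite histories, with finitely many helpers. This includes fetch-and-add and
fetch-and-xor on bounded words.
The earlier proofs do not extend to such objects, since they repeat contributor
steps throughout an infinite run. Only finitely many contributors can be abandoned,
and once the last one is gone, fetch-and-xor can enforce exact rendez-vous between
pushdown processes. We show that ultimately periodic runs suffice nevertheless.

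The third result is that model-checking under fairness is decidable exactly when all
types are \emph{repeatable}: for a suitable $M$, every step can be replaced by $M+1$
copies of itself. The algorithm rests on an exact abstraction that counts contributors
modulo $M$. To our knowledge, decidability of fair liveness is new even for Hague's
original model.

The three conditions are tested on each type separately, so combining decidable
types never causes undecidability. They cut across Herlihy's hierarchy. A sticky bit
solves consensus for any number of processes~\cite{Plo89}, and all three problems are
decidable for it. Test-and-set has consensus number two, and none of them is.
\medskip

\noindent\emph{Related work.}
Our conditions generalize the copycat property of registers~\cite{EGM16,DEGM15}.
Earlier extensions of Hague's model keep the registers and enrich the processes,
with higher-order stacks~\cite{LMW15} or process creation~\cite{MSW17}.
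Kahlon~\cite{Kah08} treats particular primitives for pushdown processes without a leader.
For finite-state processes, Eichler, Jacobs and Weil-Kennedy~\cite{EJW25} give a general
sufficient condition under which it is enough to track the set of occupied states, and
Roupin and Sangnier~\cite{RS26} study leaderless networks with unbounded shared counters.
Liveness of finite-state networks, with or without fairness, is studied
in~\cite{GS92,CMS19,CMS22}, and stochastic schedulers in~\cite{BMRSS16}.

Clones are also a standard tool in distributed computing~\cite{FHS98}.
The closest classification we know is due to Guerraoui and Ruppert~\cite{GR07}:
a type has an anonymous obstruction-free implementation from registers iff it is
idempotent. Ruppert~\cite{Rup06} compares types by their power to solve consensus and
naming anonymously. These results concern implementability rather than verification,
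and our decidable classes contain types that are not idempotent.
We point out borrowed techniques where they are used.
\medskip

\noindent\emph{Outline of the paper.}
Section~\ref{sec:prelim} defines the model and Section~\ref{sec:problem} states the
results. Sections~\ref{sec:reach}, \ref{sec:repeated} and~\ref{sec:fair} treat the decidable
cases of the three problems, and Section~\ref{sec:undec} the undecidable ones.
Section~\ref{sec:rmw} applies the conditions to concrete types.

\section{Preliminaries}\label{sec:prelim}

\subsection{Standard definitions}

We write $\Sigma^\infty$ for the set of finite and infinite words over $\Sigma$.
Positions are numbered from $0$, and $w[i,j)$ is the factor of $w$ at positions
$i,\dots,j-1$. A set of positions \emph{spells} the word obtained by reading these
positions in order, and such a word is a \emph{subword} of $w$.
If the positions of $w$ can be partitioned into (possibly empty) sets spelling
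$w_1,\dots,w_n$, then $w$ is a \emph{shuffle} of these words.
The \emph{Parikh vector} $\Psi(w)\in\Nat^\Sigma$ counts the letters of a finite word $w$.

A \emph{pushdown system} over $\Sigma$ has finitely many transitions
$pA\xrightarrow{a}q\gamma$, where $p,q$ are states, $a\in\Sigma$, $A$ is a stack symbol,
and $\gamma$ consists of at most two stack symbols. The initial stack is a bottom
marker that is never removed. A \emph{trace} is the label of a finite or infinite run from
the initial configuration.
The \emph{head} of a configuration $pA\alpha$ is $pA$.
A \emph{loop at $pA$} is a word $u$ with $pA\xrightarrow{u}pA\alpha$ for some $\alpha$.
Loops at a head can be concatenated, and can be executed from every configuration with
this head.
A \emph{stair} of an infinite run is a point after which the stack never gets lower than
it is at that point. Every infinite run has infinitely many stairs, and the word read
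between two stairs with the same head is a loop.

An \emph{acceptance condition} consists of a set of final heads and a set of repeating
states. A finite run is accepting if it ends with a final head, and an infinite one if it
visits repeating states infinitely often. This defines a language
$L(\cdot)\subseteq\Sigma^\infty$.
For a head $h$, let $U_h$ be the set of traces leading to a configuration with head $h$,
and $V_h$ the set of non-empty loops at $h$ that visit a repeating state.
Context-free grammars for these sets are computable in polynomial time.
Stairs give the following standard fact.

\begin{lemma}\label{lem:lasso}
All words in $U_hV_h^\omega$ are accepted. Conversely, for every accepted infinite word $w$
there are a head $h$ and an infinite $I\subseteq\Nat$ such that $w[0,i)\in U_h$ and
$w[i,j)\in V_h$ for all $i<j$ in $I$.
In particular, if some infinite word is accepted then an ultimately periodic one is.
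\end{lemma}

We also use the following description of derivations in a grammar whose start symbols
do not occur in right-hand sides.

\begin{lemma}[Esparza~\cite{Esp97}]\label{lem:esparza}
A vector of natural numbers counts the uses of each rule in some finite forest of
complete derivation trees rooted at start symbols iff
\emph{(i)}~every other nonterminal is expanded as often as it is produced, and
\emph{(ii)}~the left-hand side of every used rule is reachable from a start symbol
through used rules.
\end{lemma}

\subsection{Shared objects}

A \emph{type} $T$ is a finite transition system $\langle G,\Sigma_T,\delta,g_\init\rangle$
together with a partition of its alphabet into \emph{operations}.
An \emph{action} $a\in\Sigma_T$ stands for an invocation together with its response, and
its class $[a]$ collects all outcomes of that invocation.
Types are \emph{total}: in every state $g\in G$, every operation has an enabled action.
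A finite or infinite word is \emph{legal} if it labels a path from $g_\init$.
By K\"onig's lemma, an infinite word is legal iff all its finite prefixes are.
For example, a \emph{register} over $G$ has one operation $\set{r(g):g\in G}$ for reading,
and an operation $\set{w(g)}$ for each $g\in G$.

A \emph{memory} is a finite list of objects, each with a type. Its alphabet $\Sigma$ is the
disjoint union of their alphabets, and a word is legal if its projection on each object is.
So a memory is itself a type, possibly of exponential size.
We always add two operations $\set{\tau}$ and $\set{\top}$ that have no effect.
They serve as an internal step and as a signal.

\subsection{$(\Cc,\Dd)$-systems}

A \emph{$(\Cc,\Dd)$-system} consists of a memory and two pushdown systems over its
alphabet, the contributor $\Cc$ and the leader $\Dd$.
A process cannot choose the response it gets, so both are required to be
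\emph{receptive}: a head that has an $a$-transition has a $b$-transition for every
$b\in[a]$. A process \emph{stops} by moving to a head without transitions.

A \emph{run} is an interleaving of one run of $\Dd$ and $n$ runs of $\Cc$, for some
$n\in\Nat$, whose sequence of actions is legal.
Its \emph{trace} is this sequence, with each contributor action $a$ written as $\bar a$.
A word $x$ over $\Sigma\cup\bar\Sigma$ is called legal if it is legal after removing the bars.
We write $x_\Dd$ for its subword of unbarred letters, and $x_\Cc$ for its subword of
barred letters with the bars removed. Thus $x$ is a trace of the system iff $x$ is legal,
$x_\Dd$ is a trace of $\Dd$, and $x_\Cc$ is a shuffle of finitely many traces of $\Cc$.

Suppose that $\Cc$ and $\Dd$ have acceptance conditions. A run is \emph{fair} if the runs of
the leader and of \emph{all} contributors are accepting.
\emph{Standard fairness} is the case where each process must either stop or move infinitely
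often. By totality and receptiveness, a process that has not stopped is always enabled, so
this is the usual notion of a fair scheduler.

In~\cite{Hag11,EGM16,DEGM15,FMW16} a read waits for a specific value. This is simulated by
stopping on any other value, which changes neither reachability nor repeated reachability.
Other blocking operations are modelled in the same way, by adding a failure response.

\section{Problem statement and overview of results}\label{sec:problem}

Fix a finite set $\Tt$ of types. A \emph{$\Tt$-system} is a $(\Cc,\Dd)$-system in which
every object has a type from $\Tt$ or is a register with an explicitly listed domain.
Following~\cite{FMW16}, a property $\Pp\subseteq(\Sigma\cup\bar\Sigma)^\infty$ is
\emph{$\Cc$-expanding} if it is closed under replacing each occurrence of a barred letter by
a positive number of copies. Examples are properties of $x_\Dd$, and LTL properties without
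the next operator. Some such restriction is needed already for one register~\cite{DEGM15}.
We consider three problems about $\Tt$-systems.

\begin{enumerate}
\item \emph{Reachability}: is there a run in which the leader performs $\top$?
\item \emph{Repeated reachability}: is there a run in which she performs $\top$ infinitely
often? We call this a \emph{B\"uchi run}.
\item \emph{Fair model-checking}: given acceptance conditions and a $\Cc$-expanding
property $\Pp$, is there a fair run with trace in $\Pp$? The property is given by an LTL
formula, or by a B\"uchi automaton that may also accept finite words.
\end{enumerate}

The last problem covers fair termination and fair liveness of the leader. It also covers
starvation of a contributor: a contributor may set a flag initially and then accept only
starving runs, and the leader accepts only if she sees the flag.

An \emph{exponent} of a type is a number $M\ge2$ such that $a^M$ and $a^{2M}$ induce the same
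relation on states, for every action $a$. Exponents exist by finiteness, their multiples
are exponents, and the relation induced by $a^{M+1}$ is the same for all of them.

\begin{definition}\label{def:main}
Let $u$ be a finite word, $a$ an action, and $v$ a finite or infinite word.
A \emph{cloning} of $(u,a,v)$ is a word $u\,s\,v'$, where $s\in[a]^*$ contains at least two
occurrences of $a$, and $v'$ is obtained from $v$ by inserting finitely many letters
from~$[a]$. A type is
\begin{itemize}
\item \emph{clonable} if $(u,a,v)$ has a legal cloning whenever $uav$ is legal and finite;
\item \emph{$\omega$-clonable} if this holds whenever $uav$ is legal, finite or infinite;
\item \emph{repeatable} if $ua^{M+1}v$ is legal whenever $uav$ is legal and finite, where $M$
is an exponent.
\end{itemize}
\end{definition}

Repeatable types are $\omega$-clonable by K\"onig's lemma, and $\omega$-clonable types are
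clonable. All three conditions are decidable. Indeed, encode $(u,a,v)$ as a word with one
marked letter. A finite automaton can guess the inserted letters, so each condition is an
inclusion between regular or $\omega$-regular languages.
Registers are repeatable. A memory has each of the three properties if all its objects do,
since the modifications affect only the object to which $a$ belongs.

\begin{example}
Take a counter modulo $m\ge2$ with fetch-and-increment, and let $a$ be the action that
returns $0$. After $a$, another $m$ invocations return $1,\dots,m-1,0$ and restore the value
that $a$ left. This is a cloning with $m-1$ helpers, and the type is $\omega$-clonable.
It is not repeatable, as $aa$ is illegal.
Test-and-set is not clonable, because further invocations never return the winning response.
\end{example}

The following three theorems hold for every finite set $\Tt$ of types.

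\begin{theorem}\label{th:reach}
If all types in $\Tt$ are clonable, then reachability for $\Tt$-systems is \EXPTIME-complete,
and \PSPACE-complete for every fixed positive bound on the number of objects.
Otherwise it is undecidable.
\end{theorem}

\begin{theorem}\label{th:repeated}
If all types in $\Tt$ are $\omega$-clonable, then repeated reachability for $\Tt$-systems is
\EXPTIME-complete, and \PSPACE-complete for every fixed positive bound on the number of objects.
Otherwise it is undecidable.
\end{theorem}

\begin{theorem}\label{th:fair}
If all types in $\Tt$ are repeatable, then fair model-checking for $\Tt$-systems is
\NEXPTIME-complete. Otherwise it is undecidable.
Both lower bounds hold already for the existence of a B\"uchi run under standard fairness.
\end{theorem}

For a single register, Theorems~\ref{th:reach} and~\ref{th:repeated} are the \PSPACE\ results
of~\cite{EGM16} and~\cite{FMW16}. Table~\ref{tab} shows what the theorems say about common
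primitives. It is justified in Section~\ref{sec:rmw}, where we also exhibit a type for which
reachability is decidable and repeated reachability is not.

\begin{table}[ht]
\centering\small
\begin{tabular}{p{7.1cm}cc}
\hline
Operations, in addition to read & (Repeated) reach. & Fair m.-c.\\
\hline
write, max, or, and, sticky write, compare-and-swap, returning nothing or the new value
 & decidable & decidable\\[3pt]
modular addition, xor, returning nothing & decidable & decidable\\[3pt]
modular fetch-and-add, fetch-and-xor & decidable & undecidable\\[3pt]
test-and-set, swap, fetch-and-or, compare-and-swap, returning the old value
 & undecidable & undecidable\\
\hline
\end{tabular}
\caption{Common primitives over finite domains.}\label{tab}
\end{table}

\section{Reachability}\label{sec:reach}

In this section we prove the decidable case of Theorem~\ref{th:reach}. The two lemmas are
stated more generally than needed here, so that they also apply to infinite runs.

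\subsection{Justified words}

Let $\Oo$ be the \emph{open system}: the product of $\Dd$ with the memory, in which a barred
letter may be read whenever the memory allows it. This is a pushdown system whose traces are
the legal words $x$ such that $x_\Dd$ is a trace of $\Dd$. Its size is exponential, and
polynomial if the number of objects is bounded.

A finite word $x$ is \emph{justified} if, for each of its prefixes $x_0\bar a$, there is a
subword $w$ of $(x_0)_\Cc$ such that $wa$ is a trace of $\Cc$. It is enough to check this at the
first occurrence of each letter. Finite traces of the system are justified.
The next lemma is a converse, in the spirit of the accumulator semantics
of~\cite{LMW15,DEGM15}.

\begin{lemma}\label{lem:clone}
Let $xy$ be legal, with $x$ finite and justified. Assume that the memory is clonable, and
$\omega$-clonable if $y$ is infinite. Let $w_1,\dots,w_k$ be traces of $\Cc$ that are subwords
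of $x_\Cc$. Then there is a legal word $x'y'$, with $x'$ finite, such that:
\begin{enumerate}
\item $x'_\Dd=x_\Dd$, and $y'$ is obtained from $y$ by inserting finitely many barred letters;
\item the barred positions of $x'$, together with the inserted positions of $y'$, can be
partitioned into finitely many sets that spell traces of $\Cc$, and $k$ of these sets lie
within $x'$ and spell $w_1,\dots,w_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|x|$, for all $y$ and all lists $w_1,\dots,w_k$ at once.
The case $x=\e$ is trivial. If $x=x_0a$ with $a$ unbarred, we apply the induction hypothesis
to $x_0$ and $ay$, and cut the resulting word after this occurrence of $a$.

Let $x=x_0\bar a$. There is a subword $w$ of $(x_0)_\Cc$ such that $wa$ is a trace of $\Cc$.
By receptiveness, $wb$ is a trace for every $b\in[a]$.
Say that $w_1,\dots,w_m$ are the words of the list that are not subwords of $(x_0)_\Cc$.
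They have the form $w_i'a$, with $w_i'$ a subword of $(x_0)_\Cc$.

By cloning repeatedly we get a legal word $x_0\,\bar s\,y_1$, where $s\in[a]^+$ contains at least
$m$ occurrences of $a$, and $y_1$ is $y$ with finitely many barred letters of $[a]$ inserted.
Call these inserted positions and the positions of $\bar s$ \emph{new}, and let $m+e$ be their
number. Apply the induction hypothesis to $x_0$, to $\bar s\,y_1$, and to the list
$w_1',\dots,w_m',w_{m+1},\dots,w_k$ followed by $e$ copies of $w$.
The sets that spell the words of this list end before all new positions.
Extend the first $m$ of them by distinct occurrences of $a$ in $s$, and extend each copy of $w$
by one of the $e$ remaining new positions. Finally, cut the word after the last position
of~$\bar s$.
\end{proof}

Taking $y=\e$ and $k=0$, we see that for a clonable memory the leader can perform $\top$ iff
$\Oo$ has a justified trace containing $\top$.

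\subsection{Finding justified words}

Let $W$ be given by a grammar with $m$ nonterminals and rules of the forms $X\to YZ$,
$X\to a$ and $X\to\e$. Let $\Nn(W)$ be the finite automaton that simulates leftmost derivations
with at most $2m$ pending nonterminals. Its states have polynomial length, and
$L(\Nn(W))\subseteq W$. It accepts the yield of every derivation tree in which no nonterminal
occurs three times on a branch. Repetitions on a branch can be cut out, so every word of $W$
has a subword in $L(\Nn(W))$.

The next lemma combines this use of short subwords (cf.~\cite{EGM16,MSW17}) with the
downward-closure technique of~\cite{LMW15,FMW16}.

\begin{lemma}\label{lem:stem}
Given $\Cc$ and grammars for $K\subseteq(\Sigma\cup\bar\Sigma)^*$ and
$W_1,\dots,W_k\subseteq\Sigma^*$, one can decide whether $K$ contains a justified word $x$ such that
$x_\Cc$ has a subword in every $W_j$. This can be done in polynomial space. It can also be done
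in time polynomial in the grammar for $K$ and exponential in the rest of the input.
\end{lemma}

\begin{proof}
Enumerate all sequences $a_1,\dots,a_m$ of distinct letters. For each of them, consider the words
$x\in K$ such that the letters of $x_\Cc$, in order of first occurrence, are $a_1,\dots,a_m$.
Let $K'$ consist of the corresponding words $x_\Cc$, with a marker $\#_i$ placed just before the
first $a_i$ for each $i$. A grammar for $K'$ is computable in polynomial time.
Let $J_i=\set{w\#_i : wa_i\text{ is a trace of }\Cc}$.
We have to decide whether some word of $K'$ has a subword in every $J_i$ and in every $W_j$.
Using the automata $\Nn(J_i)$ and $\Nn(W_j)$, these subword conditions are checked by a product
automaton whose states have polynomial length. Intersecting it with $K'$ gives the time bound.

The subword conditions are preserved under inserting letters, so $K'$ may be replaced by the set of
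subwords of its words. For a context-free language this set is accepted by an automaton of
exponential size that can be explored in polynomial space~\cite{Cou91,LMW15}.
This gives the space bound.
\end{proof}

We obtain the upper bounds of Theorem~\ref{th:reach} by taking for $K$ the finite traces of $\Oo$
that contain $\top$.
\PSPACE-hardness holds for one register~\cite{EGM16}.
With polynomially many registers, the leader alone simulates a pushdown automaton with an
auxiliary work tape of polynomial size, and these automata accept all \EXPTIME\
languages~\cite{Cook71}. Both lower bounds carry over to repeated reachability, by letting the
leader repeat $\top$ forever.

\section{Repeated reachability}\label{sec:repeated}

We now prove the upper bounds of Theorem~\ref{th:repeated}.
To see the difficulty, take a bit with a fetch-and-flip operation. Suppose that the leader stops
unless it returns $0$, and contributors stop unless it returns $1$. In a B\"uchi run, from some
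point on, the flips of the leader and of the contributors alternate exactly. So the number of
contributor actions matters. Moreover, the stairs of different processes need not coincide, so
we cannot expect to find a factor of the run that can be repeated as it stands.

We first show that suitable factors of a pushdown run are sums of loops \emph{up to reordering}.
We then show that the order is irrelevant when many contributors work on the same loop.

\subsection{Decomposing a run into loops}

\begin{lemma}\label{lem:loops}
Consider an infinite run of a pushdown system, with trace $w$, and an infinite set
$I\subseteq\Nat$. There is an infinite $I'\subseteq I$ such that for all $i<j$ in $I'$, the vector
$\Psi(w[i,j))$ is a sum of Parikh vectors of loops, each at a head visited within the first $i$
steps.
\end{lemma}

\begin{proof}
We use the standard grammar in which $[pAq]$ derives the labels of runs from $pA$ to $q$ with
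empty stack, and $[pA]$ derives the labels of finite runs from $pA$ that do not empty the stack.
It has the rules $[pA]\to\e$ and, for all states $r,r'$:
\[
\begin{array}{ll}
[pAq]\to a & \text{for } pA\xrightarrow{a}q,\\{}
[pAr]\to a[qBr],\quad [pA]\to a[qB] & \text{for } pA\xrightarrow{a}qB,\\{}
[pAr']\to a[qBr][rCr'],\quad [pA]\to a[qB]\mid a[qBr][rC] & \text{for } pA\xrightarrow{a}qBC.
\end{array}
\]
In the derivation tree of a run, every node $[pA]$ corresponds to a visit to the head $pA$.
A \emph{pump} with root $X$ is a derivation $X\Rightarrow^+uXv$ with $u,v\in\Sigma^*$. Its Parikh
vector is $\Psi(uv)$. If $X=[pA]$, then $v=\e$ and $u$ is a loop at $pA$.

Let $m$ be the number of nonterminals. Call a tree or a pump \emph{small} if each of its branches
has at most $m+1$ nonterminals. As in the proof of Parikh's theorem, every derivation tree can be
reduced to a small one by repeatedly cutting out a small pump: take a lowest subtree with $m+1$
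nonterminals on some branch, and two equal nonterminals on that branch.

Choose a head $h$ that occurs at infinitely many stairs. For large enough $i\in I$, let $s(i)\le i$
be the last stair with head $h$ up to time $i$. The part of the run from $s(i)$ to $i$ has a
derivation tree $t_i$ with root $[h]$. Reducing $t_i$ gives
\[
\Psi(w[s(i),i))=b_i+\sum_\pi c_i(\pi)\,\Psi(\pi),
\]
where $b_i$ is the Parikh vector of a small tree, $\pi$ ranges over the finitely many small pumps,
and the root of $\pi$ occurs in $t_i$ whenever $c_i(\pi)>0$.
By the pigeonhole principle and Dickson's lemma, there is an infinite $I'\subseteq I$ such that for
all $i<j$ in $I'$ we have $b_i=b_j$, $c_i\le c_j$, $c_i$ and $c_j$ have the same support, and
$i\le s(j)$. For such $i<j$, the word $\ell=w[s(i),s(j))$ is a loop at $h$, and
\[
\Psi(w[i,j))=\Psi(\ell)+\sum_\pi\bigl(c_j(\pi)-c_i(\pi)\bigr)\Psi(\pi).
\]
Every pump with a positive coefficient has its root in $t_i$.
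Those with a root $[pA]$ are loops at heads visited by time $i$, as required.
We insert all the others into $t_i$, with their multiplicities, at nodes with the right label.
This only changes words derived from nonterminals of the form $[pAq]$. Hence the new yield leads
from $h$ to the same configuration as the prefix $w[s(i),i)$ of $\ell$ does.
Substituting it for this prefix turns $\ell$ into another loop at $h$, which accounts for
$\Psi(\ell)$ and for the inserted pumps.
\end{proof}

\subsection{Periodic witnesses}

\begin{lemma}\label{lem:witness}
Assume that the memory is $\omega$-clonable. There is a B\"uchi run iff there are a head $h$ of $\Oo$,
finite words $x,z$, and loops $\ell_1,\dots,\ell_m$ of $\Cc$ at heads $h_1,\dots,h_m$, with $m\ge0$,
such that:
\begin{enumerate}
\item $x$ is a justified trace of $\Oo$ leading to the head $h$, and $z$ is a loop of $\Oo$ at $h$
that contains $\top$;
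\item every letter of $z_\Cc$ occurs in $x_\Cc$, and for each $r$ some subword $w_r$ of $x_\Cc$ is a
trace of $\Cc$ leading to the head $h_r$;
\item $\Psi(z_\Cc)=\Psi(\ell_1)+\dots+\Psi(\ell_m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a B\"uchi run with trace $w$. It induces a run of $\Oo$, which has an infinite set $I$ of
stairs with a common head $h$. Removing finitely many elements, we may assume that by time $\min I$
every letter of $w$ has occurred, and every contributor with a finite run has finished.
For each of the other contributors in turn, thin out $I$ so that he moves between any two of its
elements, and then apply Lemma~\ref{lem:loops} to his run and the corresponding local times.
There are finitely many contributors, so $I$ remains infinite.
Pick $i<j$ in $I$ such that $w[i,j)$ contains $\top$. Then $x=w[0,i)$, $z=w[i,j)$, and the loops
obtained for all contributors satisfy the three conditions.

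Conversely, assume the conditions, and discard empty loops. By~(3) we can assign the barred
positions of $z$ bijectively to the pairs $(r,k)$ with $0\le k<|\ell_r|$, so that the position of
$(r,k)$ carries the $k$-th letter of $\ell_r$.
Let $N$ bound the lengths of the loops. By~(2), $xz^N$ is justified.
All letters of $\ell_r$ occur in $z_\Cc$, so each trace $w_{r,k}=w_r\,\ell_r[0,k)$ is a subword of
$(xz^N)_\Cc$. Apply Lemma~\ref{lem:clone} to $xz^N$, to $y=z^\omega$, and to the traces $w_{r,k}$.
In the resulting legal word $x'y'$, only the original barred positions of $y=z^\omega$ remain to be
distributed.

The contributor who has executed $w_{r,k}$ takes one position in each copy of $z$. In the $t$-th copy,
for $t\ge0$, he takes the position of $(r,(k+t)\bmod|\ell_r|)$. Every position is then taken exactly
once, and this contributor executes $w_r\ell_r^\omega$, which is a trace of $\Cc$.
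The leader executes $x_\Dd z_\Dd^\omega$. So $x'y'$ is the trace of a B\"uchi run.
\end{proof}

Spreading processes along cycles, and finding the cycles by linear programming, goes back to German
and Sistla~\cite{GS92} in the finite-state case. Lemma~\ref{lem:loops} is what makes this approach
complete for pushdown processes.

\subsection{Final step}

\begin{lemma}\label{lem:lp}
Given grammars $G_1,G_2$, one can decide in polynomial time whether some words $z_1\in L(G_1)^+$ and
$z_2\in L(G_2)^*$ have the same Parikh vector.
\end{lemma}

\begin{proof}
Take the disjoint union of the grammars, with fresh start symbols $S_1,S_2$.
Equality of the two Parikh vectors and condition~(i) of Lemma~\ref{lem:esparza} form a homogeneous
linear system in the rule counts. We need a solution in $\Nat$ that satisfies condition~(ii) and uses
a rule for $S_1$.

Start with the set $R$ of all rules. By linear programming, remove from $R$ the rules that are zero in
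every non-negative rational solution supported in $R$. Then remove the rules whose left-hand side is
not reachable from $S_1$ or $S_2$ through $R$. Repeat until $R$ is stable.
No rule used by a solution satisfying~(ii) is ever removed.
At the end, adding solutions and clearing denominators gives an integer solution with support exactly
$R$, and this solution satisfies~(ii). So the answer is positive iff $R$ contains a rule for $S_1$.
\end{proof}

To decide repeated reachability, enumerate all heads $h$ of $\Oo$, sets $\Lambda\subseteq\Sigma$, and
sets $H$ of heads of $\Cc$, and perform two tests.
\begin{itemize}
\item By Lemma~\ref{lem:stem}, look for a justified trace $x$ of $\Oo$ leading to $h$, such that $x_\Cc$
contains all letters of $\Lambda$ and, for each $h'\in H$, a subword that leads $\Cc$ to $h'$.
\item Apply Lemma~\ref{lem:lp}. Here $G_1$ generates the words $z_\Cc\in\Lambda^*$ such that $z$ is a loop
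of $\Oo$ at $h$ containing $\top$, and $G_2$ generates the loops of $\Cc$ at heads in $H$.
Note that $L(G_1)^+=L(G_1)$.
\end{itemize}
By Lemma~\ref{lem:witness}, there is a B\"uchi run iff both tests succeed for some $h,\Lambda,H$.
This can be checked in exponential time, and in polynomial space when $\Oo$ has polynomial size.

\section{Fair model-checking}\label{sec:fair}

In this section all types are repeatable, and $M\ge2$ is a common exponent.
Fairness forbids us to abandon contributors, so Lemma~\ref{lem:clone} is of no use.
We work instead with groups of $M$ contributors, which can join any step without affecting legality.

\subsection{Covers}

An \emph{expansion} of a word over $\Sigma\cup\bar\Sigma$ replaces each occurrence of a barred letter
by a number of copies that is congruent to $1$ modulo $M$. An expansion of an expansion is again one.
Expansions of legal words are legal, by repeatability and K\"onig's lemma.

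Let $L$ be the set of legal words $x\in\Pp$ with $x_\Dd\in L(\Dd)$, where finite words are padded with
infinitely many copies of a fresh letter. The set $L$ is closed under expansions.
It is accepted by a pushdown system of exponential size, the product of $\Oo$ with an automaton for $\Pp$.
Below, $U_h$ and $V_h$ refer to this product unless stated otherwise.

\begin{definition}
A \emph{cover} of $w\in\Sigma^\infty$ by $W\subseteq\Sigma^\infty$ is a finite family of sets of positions
of $w$, with repetitions allowed, such that each set spells a word of $W$, and the number of sets containing
any given position is congruent to $1$ modulo~$M$.
\end{definition}

Suppose that $x_\Cc$ has a cover by $W$. Repeating each barred position of $x$ once for each set that contains
it gives an expansion $x'$ such that $x'_\Cc$ is a shuffle of words of $W$. Conversely, a shuffle is a cover.
Hence:

\begin{lemma}\label{lem:cover}
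There is a fair run with trace in $\Pp$ iff $x_\Cc$ has a cover by $L(\Cc)$ for some $x\in L$.
\end{lemma}

\subsection{Periodic witnesses}

For $\Lambda\subseteq\Sigma$ and $a\in\Lambda$ define
\begin{align*}
W^\Lambda&=\set{u\in\Sigma^* : uy\in L(\Cc)\text{ for some }y\in\Lambda^\infty},\\
W^\Lambda_a&=\set{u\in\Sigma^* : uy\in L(\Cc)\text{ for some }y\in(a\Lambda^*)^\omega}.
\end{align*}
Grammars for these sets are computable in polynomial time. For this, let $\Cc$ guess where $y$ starts, mark the
letters of $y$, and check the regular condition on $y$. Then erase the marked letters from the sets $U_h$ of the
resulting system, for all $h$ that are final or have $V_h\ne\emptyset$.

The next lemma says that only the alphabet of the period matters.

\begin{lemma}\label{lem:fairwitness}
There is a fair run with trace in $\Pp$ iff there are $\Lambda\subseteq\Sigma$, a head $h$, an expansion $x$ of a
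word in $U_h$, and $z\in V_h$, such that:
\begin{enumerate}
\item the set of letters of $z_\Cc$ is $\Lambda$;
\item for every $a\in\Lambda$, the word $x_\Cc$ has a subword in $W_a^\Lambda$;
\item $x_\Cc$ has a cover by $W^\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w\in L$ be the padded trace of a fair run, and $\Lambda$ the set of letters that occur infinitely often in
$w_\Cc$. After some time $t$, contributors perform only actions from $\Lambda$.
Each $a\in\Lambda$ is performed infinitely often by some contributor. Select one of his $a$-steps after time $t$.
His trace before this step is in $W_a^\Lambda$.
Take $h$ and $I$ from Lemma~\ref{lem:lasso}. Choose $i\in I$ after $t$ and after all selected steps, and $j>i$ in $I$
such that contributors perform all actions of $\Lambda$ between $i$ and $j$.
Then $x=w[0,i)$ and $z=w[i,j)$ satisfy (1) and~(2). They satisfy~(3) because the trace of every contributor at time
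$i$ is in $W^\Lambda$.

For the converse, put $e=z_\Cc$. Since $xz^\omega\in L$, it suffices by Lemma~\ref{lem:cover} to cover
$x_\Cc e^\omega$ by $L(\Cc)$. Take a cover of $x_\Cc$ whose sets spell $u_1,\dots,u_n\in W^\Lambda$, and choose
$y_i\in\Lambda^\infty$ with $u_iy_i\in L(\Cc)$. If $\Lambda=\emptyset$ we are done.
Otherwise, embed $y_1,\dots,y_n$ into $e^\omega$ at pairwise disjoint sets of positions, by serving the words in turn,
one letter in every second copy of $e$. Extend the $i$-th set of the cover by the positions of $y_i$.
Each position of $e^\omega$ is now used once or not at all. Call the unused ones \emph{free}.
Every letter of $\Lambda$ has infinitely many free positions.

Fix $a\in\Lambda$. It remains to add finitely many sets that spell words of $L(\Cc)$ and that, modulo $M$, use each
free $a$-position once and all other positions zero times.
By~(2), some set $E$ of positions of $x_\Cc$ spells a word $u$ with $uy\in L(\Cc)$ for some $y\in(a\Lambda^*)^\omega$.
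The set of these $y$ is accepted by a pushdown system, so by Lemma~\ref{lem:lasso} we can take $y$ ultimately periodic.
Then
\[
y=a\,t_0\,a\,t_1\,a\,t_2\cdots
\]
where the words $t_k\in\Lambda^*$ have length at most some $d$.

Cut the sequence of free $a$-positions into consecutive blocks $B_0,B_1,\dots$ of $M$ positions each.
For $c=(d+2)|e|+1$, there are at least $d$ complete copies of $e$ between $B_k$ and $B_{k+c}$.
So for $0\le r<c$ and $k\ge0$ we can choose a set $F_{r,k}$ of positions, not necessarily free, that lies strictly between
$B_{r+kc}$ and $B_{r+(k+1)c}$ and spells $t_k$. For $0\le r<c$ and $1\le j\le M$, add the set
\[
E\;\cup\;\bigcup_{k\ge0}\Bigl(\set{\text{the $j$-th position of }B_{r+kc}}\cup F_{r,k}\Bigr).
\]
Each of these sets spells $uy$. For fixed $r$, the $M$ sets share $E$ and all $F_{r,k}$, so these parts contribute zero
modulo $M$. Apart from that, every position of every block is used exactly once.
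\end{proof}

\subsection{Finite-state contributors}

It remains to test condition~(3). We first pass from $W$ to $\Nn(W)$, by a modular version of the splitting of
contributor runs from~\cite{DEGM15}.

\begin{lemma}\label{lem:split}
A finite word that has a cover by a context-free language $W$ has a cover by $L(\Nn(W))$.
\end{lemma}

\begin{proof}
Replacing each set of a cover by a cover of the word it spells gives a cover again. So it suffices to cover each $w\in W$,
which we do by induction on the size of a derivation tree.
If no nonterminal occurs three times on a branch, then $w\in L(\Nn(W))$.
Otherwise $w=u_0u_1u_2\,w_0\,v_2v_1v_0$, and the three words
\[
u_0u_1\,w_0\,v_1v_0,\qquad u_0u_2\,w_0\,v_2v_0,\qquad u_0\,w_0\,v_0
\]
have smaller derivation trees. Take the first two once and the third $M-1$ times.
The positions of $u_0,w_0,v_0$ are used $M+1$ times and the others once. This is a cover of $w$, and the induction
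hypothesis applies to its words.
\end{proof}

Let $\Nn$ be a finite automaton without $\e$-transitions, with a single initial state that has no incoming transitions, and
a single, different, final state that has no outgoing transitions. Call the other states \emph{inner}.
A \emph{labelling} of $a_1\cdots a_m$ is any sequence of transitions $t_1,\dots,t_m$ such that $t_k$ reads $a_k$.
It need not be a path. It is \emph{balanced} if for every inner state~$s$:
\begin{enumerate}
\item[(a)] every $t_k$ that leaves $s$ is preceded by some $t_j$, $j<k$, that enters $s$;
\item[(b)] every $t_k$ that enters $s$ is followed by some $t_j$, $j>k$, that leaves $s$;
\item[(c)] the numbers $\mathit{in}(s)$ and $\mathit{out}(s)$ of positions entering and leaving $s$ are congruent
modulo $M$.
\end{enumerate}
These conditions resemble those for reachability in continuous Petri nets~\cite{FH15}.

\begin{lemma}\label{lem:balanced}
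A shuffle of words of $L(\Nn)$ has a balanced labelling. A word with a balanced labelling has a cover by $L(\Nn)$.
\end{lemma}

\begin{proof}
For the first claim, interleave accepting paths.
For the second, we define sets of positions $\alpha_s$ and $\beta_s$. Put $\alpha_s=\emptyset$ for the initial state and
$\beta_s=\emptyset$ for the final state. For an inner state $s$ that occurs in the labelling, let $k$ be the first position
entering $s$, let $s'$ be the source of $t_k$, and put $\alpha_s=\alpha_{s'}\cup\set{k}$.
By~(a) this is well defined, and $\alpha_s$ is a path from the initial state to $s$ that ends before every position leaving
$s$. Symmetrically, using last exits and~(b), we get a path $\beta_s$ from $s$ to the final state that starts after every
position entering $s$.

For each position $k$, with $t_k$ going from $s$ to $s'$, take the set $\alpha_s\cup\set{k}\cup\beta_{s'}$.
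For each inner state $s$ that occurs, take also $(M-1)\mathit{out}(s)$ copies of $\alpha_s\cup\beta_s$.
All these sets are accepting paths. In total, each singleton $\set{k}$ is used once, each $\alpha_s$ is used
$M\cdot\mathit{out}(s)$ times, and each $\beta_s$ is used $\mathit{in}(s)+(M-1)\mathit{out}(s)$ times.
The last two numbers are multiples of $M$, by~(c).
\end{proof}

\subsection{Final step}

\begin{proof}[Proof of Theorem~\ref{th:fair}, decidable case]
Guess $\Lambda$ and $h$, and check that some $z\in V_h$ satisfies condition~(1) of Lemma~\ref{lem:fairwitness}.
Build an automaton $\Nn$ of the form above for the non-empty words of $L(\Nn(W^\Lambda))$.
Condition~(3) can be replaced by the condition that $x_\Cc$ has a balanced labelling.
Indeed, the new condition implies~(3) by Lemma~\ref{lem:balanced}. Conversely, if $x$ satisfies (2) and~(3), then by
Lemmas~\ref{lem:split} and~\ref{lem:balanced} some expansion of $x$ satisfies (2) and the new condition.

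Guess the inner states that occur in the labelling, the order in which they are first entered, and the order in which they are
last left. (A similar guess is used for the set semantics in~\cite{FMW16}.)
A finite automaton that keeps one pointer into each of the two lists can then check (a) and~(b).
Condition~(2) is checked with the automata $\Nn(W_a^\Lambda)$.
Consider the labellings of words $x_\Cc$, with $x$ an expansion of a word in $U_h$, that pass these checks.
They form a context-free language with a grammar of exponential size.
Guess the set of rules used in a derivation and check condition~(ii) of Lemma~\ref{lem:esparza}.
What remains is a system of linear constraints over $\Nat$ of exponential size: exactly these rules are used, there is one tree,
and (i) and~(c) hold. Integer linear programming is in NP, so the whole procedure is in \NEXPTIME.

For hardness we use~\cite[Section~5.3]{FMW16}. There it is shown to be \NEXPTIME-hard whether a pushdown system with one register
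and blocking reads has a finite run without $\top$ that ends in a deadlock. Whether a process is blocked depends only on its head
and the register value.

In our reduction the leader guesses a value $g$ and writes it to a second register, from which each contributor first reads it.
All processes then simulate their original programs, avoiding $\top$. A process \emph{fails} if a read does not return the value it
needs. Failing means setting an error bit and stopping.
After each simulated step, a contributor fails unless the second register still holds $g$.
A process may \emph{quit} if its head is blocked for the value $g$ in the original program.
A contributor who quits stops. When the leader quits, she erases the second register, checks that the first holds $g$, and then
alternately reads the error bit and performs $\top$, as long as the bit is clear.

A deadlocked run without $\top$ clearly gives a fair B\"uchi run. Conversely, in a B\"uchi run under standard fairness nobody fails.
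So every contributor makes all his simulated steps before the erasure, and then quits. The simulated run therefore ends in a
deadlock with value $g$.
\end{proof}

\section{Undecidability}\label{sec:undec}

We complete the proofs of Theorems~\ref{th:reach}--\ref{th:fair} by reductions from the halting problem for a deterministic
two-counter machine $\Mm$. All three use the following simulation.

The leader keeps the control state of $\Mm$ and the first counter. To operate on the second counter, she writes a request to a
register and then reads the register once. She continues if it holds an answer, and stops otherwise.
Contributors may become \emph{servers}. A server repeatedly reads the register. If it holds a request, he executes it on his stack and
writes the answer. Otherwise he stops. Initially the register holds an answer.

Suppose that there is at most one server. He overwrites each request he reads before reading again, and the leader writes the next
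request only after seeing an answer. By induction, every answer she reads is the correct answer to her last request.
So she reaches the halting state only if $\Mm$ halts. With exactly one server and a suitable schedule, the converse holds too.
The task is thus to exclude a second server.

Below, to \emph{execute} a word on an object means to invoke the corresponding operations, stopping at any unexpected response.

\begin{lemma}\label{lem:undec-clone}
If $T$ is not clonable, then reachability is undecidable for $\set{T}$-systems.
If $T$ is not $\omega$-clonable, then repeated reachability is undecidable for $\set{T}$-systems.
\end{lemma}

\begin{proof}
Let $uav$ be legal and finite, with $(u,a,v)$ having no legal cloning. We use one object $X$ of type $T$ and a flag.
The leader executes $u$ on $X$, raises the flag, and simulates $\Mm$. If the simulation halts, she executes $v$ on $X$ and then
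performs $\top$ forever.
A contributor reads the flag. If it is raised, he invokes $[a]$ on $X$ once, and becomes a server if the outcome is $a$.
In all other cases he stops.

If $\Mm$ halts, one contributor suffices for a B\"uchi run.
Conversely, suppose that the leader performs $\top$. The history of $X$ at that time is $u\,s\,v'$, where $s\in[a]^*$ consists of the
contributor actions before the end of the simulation, and $v'$ is $v$ with letters of $[a]$ inserted.
This history is legal, so it is not a cloning, and $s$ contains $a$ at most once. Hence the simulation had at most one server, and
$\Mm$ halts.

Now suppose that the only counterexamples have $v$ infinite. For fixed $u$ and $a$, these words $v$ form an $\omega$-regular set, so we can
take $v=v_1v_2^\omega$. After the simulation the leader executes $v$, performing $\top$ after each copy of $v_2$.
A run has finitely many contributors, and each accesses $X$ at most once. So in a B\"uchi run the history of $X$ is again $u\,s\,v'$ with
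finitely many insertions, and we conclude as before.
\end{proof}

If repeatability fails, a single test need not isolate a contributor. It might, for example, be passed by one contributor and by every even
number of them. We therefore run several shifted tests in parallel.

\begin{lemma}\label{lem:undec-fair}
If $T$ is not repeatable, then it is undecidable whether a $\set{T}$-system has a B\"uchi run under standard fairness.
\end{lemma}

\begin{proof}
Let $uav$ be finite and legal, with $ua^{M+1}v$ illegal. Put
\[
K=\set{k\ge1 : ua^kv\text{ is legal}},\qquad K_0=\set{j\in K : j<2M}.
\]
Then $1\in K$ and $M+1\notin K$, and for $k\ge M$ we have $k\in K$ iff $k+M\in K$.
We claim that $n=1$ is the only positive integer with
\begin{equation}\label{eq:shift}
j+n-1\in K\qquad\text{for all }j\in K_0 .
\end{equation}
By periodicity, \eqref{eq:shift} extends to all $j\in K$. Applying it $M$ times, starting from $1$, gives $1+M(n-1)\in K$.
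For $n\ge2$, periodicity would then give $M+1\in K$. This proves the claim.

We use an object $X_j$ of type $T$ for each $j\in K_0$, a flag, and an error bit.
The leader executes $ua^{j-1}$ on each $X_j$, raises the flag, and simulates $\Mm$. If the simulation halts, she lowers the flag and executes $v$ on
each $X_j$. Then she alternately reads the error bit and performs $\top$, as long as the bit is clear.
A contributor reads the flag, invokes $[a]$ once on each $X_j$, reads the flag again, and becomes a server.
As soon as he finds the flag lowered or gets an outcome other than $a$, he sets the error bit and stops.

If $\Mm$ halts, one contributor gives a fair B\"uchi run. The history of $X_j$ is $ua^jv$, and after the simulation the server reads an answer and stops.
Conversely, consider a fair B\"uchi run with $n\ge1$ contributors. The error bit is never set. So, by fairness, every contributor performs $a$ on every $X_j$
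while the flag is raised. The history of $X_j$ is then $ua^{j+n-1}v$, and the claim gives $n=1$.
Thus every fair B\"uchi run has at most one server, and its existence implies that $\Mm$ halts.
\end{proof}

\begin{remark}
Fair termination and fair universal reachability (does every fair run contain $\top$?) are also decidable exactly for repeatable types.
Their complements are instances of fair model-checking. For undecidability, let the leader above lower the flag and execute $v$ \emph{before} the simulation.
She reads the error bit at every simulated step, and stops if it is set or if $\Mm$ halts. She performs $\top$ exactly when she is about to stop.
Servers cannot run forever without requests. So there is an infinite fair run iff there is a fair run without $\top$, iff $\Mm$ does not halt.
\end{remark}

\section{Classifying concrete types}\label{sec:rmw}

In a \emph{read-modify-write type}, each operation is given by an update function $f\colon G\to G$ and a response function $\rho$ on $G$. In state $g$ it returns
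$\rho(g)$ and moves to $f(g)$. We assume that all states are reachable, and that there is a read operation returning the current state.

\begin{proposition}\label{prop:rmw}
A read-modify-write type is clonable iff it is $\omega$-clonable, iff for every operation $(f,\rho)$ and state $g$, the state $f(g)$ lies on a cycle of $f$ and
$\rho(g')=\rho(g)$ for \emph{some} $g'$ on this cycle.
It is repeatable iff the same holds with \emph{every} $g'$ on this cycle.
\end{proposition}

\begin{proof}
Let $u$ lead to $g$, and let $a$ be the outcome of the operation in $g$.
Suppose that $f(g)$ lies on a cycle of length $\ell$ on which $\rho(g)$ is returned. Then $1+\ell$ invocations lead from $g$ to $f(g)$ and contain $a$ at least twice.
This gives a legal cloning for every continuation $v$. If $\rho(g)$ is returned on the whole cycle, then $a^{1+\ell M}$ leads from $g$ to $f(g)$, and hence so does $a^{M+1}$.

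Conversely, let $v$ be the read that returns $f(g)$. A legal cloning of $(u,a,v)$ has $k\ge2$ invocations between $u$ and this read. So $f^k(g)=f(g)$, and $f(g)$ lies on a cycle.
The second occurrence of $a$ among these invocations is performed in a state of this cycle.
If $ua^{M+1}v$ is legal, then $a$ is performed in all states of the cycle.
\end{proof}

Table~\ref{tab} follows. An idempotent update that returns nothing or the new value meets the condition for repeatability, and so does a permutation that returns nothing.
An operation that returns the old value meets the condition for clonability iff its update is a permutation, and the condition for repeatability iff its update is the identity.
Returning nothing is not always enough: a readable counter that saturates at $2$ is not clonable.

For general types, the first two frontiers differ as well.

\begin{example}
Consider the type with operations $\set{a,a'}$, $\set{b,b'}$ and $\set{c,c'}$. Primed actions are failures, which are always possible and have no effect.
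A word is legal iff, after erasing the failures, it has no factor $bc$ after its second $a$.
Every action other than $a$ can simply be doubled. To clone $a$ in a finite word, double it and insert an $a$ before every later $c$.
So the type is clonable. But $(\e,a,(bc)^\omega)$ has no legal cloning.
Hence reachability is decidable for this type and repeated reachability is not.
\end{example}

\section{Conclusion}

For parametrized pushdown systems with a leader, we have classified all finite-state shared objects with respect to reachability, liveness, and model-checking under fairness.
Each problem has an effective criterion for decidability, and its complexity is the same throughout the decidable class. The results known for registers thus extend to
consensus objects and, in the absence of fairness, to modular fetch-and-add.

Two cases remain outside the classification. Our undecidability proofs use the leader, so the frontier for leaderless systems may be different.
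Our algorithms use the finiteness of the objects, and we do not know a comparable criterion for infinite-state ones.

\end{document}
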